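\documentclass{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\fg{\mathfrak g}
\newcommand\DD{\mathsf D}
\newcommand\db{\bar\partial}
\newcommand\tp{{\mathrm{top}}}
\newcommand\ext[1]{{\textstyle\bigwedge}^{\!#1}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\NE{NE}
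\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Spec{Spec}

\begin{document}

\title{Quantum Sheaf Cohomology of Toric Varieties in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the relations among the correlation functions of the half-twisted $(0,2)$ gauged linear sigma model on a curve of any genus. The target is a smooth projective toric variety $X$, with a bundle $\cE$ obtained by deforming its Euler sequence. Donagi, Guffin, Katz and Sharpe found one relation in genus zero for each primitive collection. We prove that in every genus these relations hold and generate the ideal of all relations, over the uncompleted Novikov ring. We also compute the correlation functions and show that they form a topological field theory. No positivity is assumed of $X$, and $\cE$ need not be close to $T_X$.
\end{abstract}

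\maketitle

\section{Introduction}

Witten's gauged linear sigma model (GLSM) \cite{Wi} replaces maps from a curve to a toric variety by tuples of sections of line bundles. With $(2,2)$ supersymmetry its twist is a topological field theory, governed by Batyrev's quantum cohomology ring \cite{Ba,MP}. With $(0,2)$ supersymmetry there is only a half-twist. A ring of operators survives on the sphere \cite{ADE,KS}. On a curve of higher genus, however, the general physical arguments allow the correlation functions to depend on the complex structure of the curve \cite[\S2.5]{CGJS}.

Donagi, Guffin, Katz and Sharpe \cite{DGKS} made the genus zero theory precise. Let $X$ be a smooth projective toric variety, put $W=H^2(X,\CC)$, and let $\cE$ be a vector bundle with a presentation
\begin{equation}\label{eq:euler}
0\longrightarrow W^\vee\otimes\cO_X\xrightarrow{\ E\ }\bigoplus_\rho\cO_X(D_\rho)\longrightarrow\cE\longrightarrow0 .
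\end{equation}
The Euler sequence of $T_X$ is the case $E=E_0$. For each linear equivalence class $c$ of toric divisors $D_\rho$, the linear terms of $E$ form a square matrix $A_c$ with entries in $W$. Set $Q_c=\det A_c$. For a primitive collection $K$, let $[K]$ be the set of classes occurring in $K$, and set $Q_K=\prod_{c\in[K]}Q_c$. The \emph{polymology} of $\cE$ is computed in \cite[\S3]{DGKS}:
\begin{equation}\label{eq:poly}
\bigoplus_{p,q}H^q(X,\ext p\cE^\vee)\simeq\Sym^*W/(Q_K\mid K\text{ primitive}).
\end{equation}
The main theorem of \cite{DGKS} says that the genus zero correlation functions satisfy
\begin{equation}\label{eq:rel}
Q_K=q^{\beta_K}\prod_{c\notin[K]}Q_c^{-c\cdot\beta_K},
\end{equation}
where $\beta_K$ is the curve class of $K$. The isomorphisms used there to compare instanton sectors are established for $\cE$ near $T_X$. That the relations \eqref{eq:rel} generate all relations is stated there as an expectation.

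The other computations known to us also concern genus zero. McOrist and Melnikov \cite{MM} predicted a formula for the correlation functions as a sum over vacua. Lu \cite{Lu} obtained a contour integral for small deformations, and deduced their formula when $-K_X$ is nef. Closset, Gu, Jia and Sharpe \cite{CGJS} derived a residue formula by path integral localization. For $\cE=T_X$ more is known. Presentations of Batyrev type are studied in \cite{MaMi} under a nef hypothesis and in \cite{GW} after a completion. Higher genus formulas of Vafa--Intriligator type appear in \cite{BDW,MO} for Grassmannians, and in physics in \cite{MeP}.

We work on a smooth projective curve $C$ of any genus $g$. The moduli spaces are then no longer toric, and the induced sheaves involve the Jacobian of $C$. Their sheaf cohomology defines correlation functions $\langle f\rangle_g=\sum_\beta\langle f\rangle_{g,\beta}\,q^\beta$ for $f\in\Sym^*W$. Let $\Lambda=\CC[\NE(X)_\ZZ]$ be the Novikov ring. Let $QSR_g(X,\cE)\subset\Sym^*W\otimes\Lambda$ be the ideal of operators that vanish in all genus $g$ correlation functions. For $g=0$ this is the quantum Stanley--Reisner ideal of \cite{DGKS}. Our main result is:

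\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For every $X$, every locally free $\cE$ and every $g\ge0$, the ideal $QSR_g(X,\cE)$ is generated by the relations \eqref{eq:rel}. The quotient is a Cohen--Macaulay domain, isomorphic to the ring of rational functions on $W^\vee$ generated by $W$ and the products $\prod_cQ_c^{c\cdot\beta}$ with $\beta$ effective.}
\medskip

The proof gives $\langle f\rangle_g=\langle fH^g\rangle_0$ for an explicit polynomial $H$, which is the measure factor of \cite{MM}. In particular the correlation functions do not depend on the complex structure of $C$. We also prove that they obey the gluing laws of a two-dimensional topological field theory (Theorem~\ref{thm:glue}).

The paper is arranged as follows. Section~\ref{sec:toric} collects the toric geometry that we need. It also defines a residue for functions with poles along the $Q_c$, which takes the place of the Szenes--Vergne cycle \cite{SV} used in \cite{Lu}.

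In Section~\ref{sec:corr} we construct the induced sheaves and the four-fermi terms in genus $g$. We then express the correlation functions as residues (Theorem~\ref{thm:res}).

In Section~\ref{sec:quantum} we show that the relations \eqref{eq:rel} generate a prime ideal, and we deduce the main theorem and the gluing laws.

\section{The toric setting}\label{sec:toric}

Our reference for toric geometry is \cite{CLS}. Let $n=\dim X$ and $r=\dim W$. The torus $G=\mathrm{Hom}(\Pic X,\CC^*)$ has Lie algebra $\fg=W^\vee$, and $S=\Sym^*W$ is the ring of polynomials on $\fg$. We fix a $\ZZ$-basis $\sigma_1,\dots,\sigma_r$ of $\Pic X$ and use it as coordinates on $\fg$. We write $\partial_a=\partial/\partial\sigma_a$ and $d\sigma=d\sigma_1\wedge\dots\wedge d\sigma_r$.

Let $\cC\subset\Pic X$ be the set of classes of the $D_\rho$. For $c\in\cC$ we write $c=\sum_ac^a\sigma_a$ and $d_c^\beta=c\cdot\beta$. We also regard $c$ as a set of $|c|$ edges of the fan. A class $\gamma\in H_2(X,\ZZ)$ is \emph{positive} if all $d_c^\gamma>0$. A complete intersection of ample divisors is an example.

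For a primitive collection $K$, the class $\beta_K$ is effective and nonzero. It satisfies $D_\rho\cdot\beta_K=1$ for $\rho\in K$ and $D_\rho\cdot\beta_K\le0$ otherwise \cite{Ba,CLS}. In particular $K$ is a union of classes.

\begin{definition}
A subset $J\subset\cC$ is \emph{transversal} if it meets $[K]$ for every primitive collection $K$. A \emph{vertex} is a transversal set with $r$ elements.
\end{definition}

If an ample class is a nonnegative combination of elements of $J$, then pairing with the $\beta_K$ shows that $J$ is transversal. Conversely, if $J$ is transversal, then the edges whose classes are not in $J$ lie in a maximal cone. The classes of the $r$ edges outside that cone form a vertex. Thus every transversal set contains a vertex. Moreover every vertex is a $\ZZ$-basis of $\Pic X$ in which ample classes have positive coordinates.

\subsection{Locally free deformations}

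Group the homogeneous coordinates into vectors $x_c\in\CC^{|c|}$. The components of $E$ are
\[
E_c(\sigma,x)=A_c(\sigma)x_c+(\text{terms nonlinear in }x),\qquad\sigma\in\fg .
\]
For positive $\gamma$, the nonlinear terms involve only those $x_{c'}$ with $d_{c'}^\gamma<d_c^\gamma$. A vector $x$ represents a point of $X$ exactly when $\{c\mid x_c\ne0\}$ is transversal. Local freeness of $\cE$, which we always assume, means that $E(\sigma,x)\ne0$ for all such $x$ and all $\sigma\neq0$.

\begin{lemma}\label{lem:free}
If $J$ is transversal, then the origin is the only common zero of the $Q_c$ with $c\in J$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\ne0$ and that $J=\{c\mid Q_c(\sigma)=0\}$ is transversal. Fix a positive $\gamma$ and choose a vertex $I\subset J$ maximizing $\sum_{c\in I}d_c^\gamma$.

No $c'\in J\setminus I$ lies in the monoid $\NN I$. Otherwise, write an ample class in the basis $I$ and split off the largest possible multiple of $c'$. This shows that $I\cup\{c'\}\setminus\{c_0\}$ is a vertex for some $c_0$ occurring in $c'$. Since $d_{c'}^\gamma>d_{c_0}^\gamma$, this contradicts maximality.

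Now put $x_c=0$ for $c\notin\NN I$, and choose $0\ne x_c\in\ker A_c(\sigma)$ for $c\in I$. For the remaining $c$ the matrix $A_c(\sigma)$ is invertible, so we can solve $E_c(\sigma,x)=0$ for $x_c$ in order of increasing $d_c^\gamma$. If $c\notin\NN I$ or $c\in I$, every nonlinear monomial of degree $c$ contains a variable that we set to zero. Hence $E(\sigma,x)=0$, contradicting local freeness.
\end{proof}

Each class belongs to a vertex, so no $Q_c$ is zero. The lemma also shows that the linear part of $E$ has locally free cokernel. We set
\begin{equation}\label{eq:H}
\begin{gathered}
\Pi=\prod_cQ_c,\qquad Q^\beta=\prod_cQ_c^{d_c^\beta},\\
h_{ab}=\sum_cc^a\,\partial_b\log Q_c,\qquad H=\Pi\det(h_{ab}).
\end{gathered}
\end{equation}
By the Cauchy--Binet formula, $H$ lies in $\Sym^nW$.

\subsection{A residue}

We will need to perturb the $Q_c$, so let $y_c=Q_c-\epsilon_c$ with $\epsilon\in\CC^\cC$. Fix a smooth $r$-form $\tau$ on $H^2(X,\RR)$ with integral $1$ and with compact support in the ample cone. Pairing with a positive class and with the $\beta_K$ gives a constant $\kappa$ such that, for real numbers $t_c\ge0$,
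\begin{equation}\label{eq:bound}
\sum_ct_c\,c\in\operatorname{supp}\tau\ \Longrightarrow\
\text{all }t_c\le\kappa,\text{ and }\{c\mid t_c\ge1/\kappa\}\text{ is transversal}.
\end{equation}
By Lemma~\ref{lem:free} and homogeneity, a bound on the $|y_c|$ for $c$ in a transversal set gives a bound on $\sigma$.

For $J\subset\cC$ put $\fg_J=\{\sigma\mid y_c(\sigma)\ne0\text{ for }c\in J\}$, and define
\[
\psi_J:\fg_J\to H^2(X,\RR),\qquad\psi_J=\sum_{c\in J}|y_c|^{-2}\,c .
\]
By \eqref{eq:bound}, the form $\psi_J^*\tau$ has compact support in $\fg_J$.

\begin{definition}
For $F\in S[y_c^{-1}\mid c\in\cC]$ set
\[
\Res_\epsilon F=\pm\frac1{(2\pi i)^r}\int_{\fg_\cC}F\,d\sigma\wedge\psi_\cC^*\tau,\qquad\Res=\Res_0 .
\]
The sign depends only on $r$ and is fixed by Lemma~\ref{lem:res} ii).
\end{definition}

The bounds above are locally uniform in $\epsilon$. So $\Res_\epsilon(f/\prod y_c^{k_c})$ is continuous in $\epsilon$ for fixed $f\in S$ and $k_c\in\ZZ$.

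\begin{lemma}\label{lem:res}
Let $F\in S[y_c^{-1}\mid c\in J]$.
\begin{enumerate}[i)]
\item If $J$ is not transversal, then $\Res_\epsilon F=0$.
\item If $J=\{c_1,\dots,c_r\}$ is a vertex, then $\Res_\epsilon F$ is $\det(c_i^a)$ times the sum of the Grothendieck residues of $F\,d\sigma$ at the common zeros of $y_{c_1},\dots,y_{c_r}$.
\item If $\epsilon=0$ and $F$ is homogeneous of degree other than $-r$, then $\Res F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the homotopy
\[
\psi_J+\sum_{c\notin J}\frac{v}{|y_c|^2+1-v}\,c,\qquad0\le v\le1 .
\]
On the preimage of $\operatorname{supp}\tau$, the denominators are at least $1/(\kappa+1)$ by \eqref{eq:bound}, and $|y_c|^2\le\kappa$ for $c$ in a transversal set. So this preimage is compact in $\fg_J\times[0,1]$. The form $F\,d\sigma$ is closed on $\fg_J$, and Stokes' theorem lets us replace $\psi_\cC$ by $\psi_J$.

In case i) the image of $\psi_J$ misses the ample cone. In case ii) the fibres of $\psi_J$ over the ample cone are the cycles $\{|y_{c_i}|=\mathrm{const}_i\}$, which compute the sum of the Grothendieck residues. For iii), note that $\psi_\cC$ is invariant under $\sigma\mapsto e^{it}\sigma$.
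\end{proof}

We record two consequences. For a vertex $I$, B\'ezout's theorem gives
\begin{equation}\label{eq:nonzero}
\Res\frac{\det(\partial_bQ_c)_{c\in I}}{\prod_{c\in I}Q_c}=\pm\prod_{c\in I}|c|\ne0 .
\end{equation}
Next, if $\{c\mid d_c^\beta\ge0\}$ contains a vertex, then $\beta$ is nonnegative on ample classes. Therefore
\begin{equation}\label{eq:eff}
\Res_\epsilon\Big(f\big/\prod_cy_c^{d_c^\beta+1}\Big)=0\qquad\text{for }f\in S,\ \beta\notin\NE(X).
\end{equation}

\section{Correlation functions in genus $g$}\label{sec:corr}

Fix a smooth connected projective curve $C$ of genus $g$ and a point $p\in C$. In this section $\epsilon=0$. The symbol $\doteq$ denotes equality up to a nonzero factor that depends neither on $E$ nor on the operator $f\in S$.

\subsection{Moduli space}

For $\beta\in H_2(X,\ZZ)$ let $P=\prod_a\Pic^{\sigma_a\cdot\beta}(C)$. A point $L$ of $P$ determines line bundles $L_c=\bigotimes_aL_a^{c^a}$ of degrees $d_c^\beta$. The GLSM moduli space $X_\beta$ parametrizes isomorphism classes of pairs $(L,\phi)$, where $\phi_c\in H^0(L_c)^{\oplus|c|}$ and $\{c\mid\phi_c\ne0\}$ is transversal.

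We call $\beta$ \emph{unobstructed} if $d_c^\beta\ge2g-1$ for all $c$, and we assume this until Section~\ref{sec:fermi}. Let $\cL_c$ be the universal bundle on $C\times P$, trivialized along $p\times P$. We write $\pi$ for any projection with fibre $C$. Then $R^1\pi_*\cL_c=0$, and $N_c=\pi_*\cL_c$ is a vector bundle of rank $k_c=d_c^\beta+1-g$. It is pulled back from $\Pic^{d_c^\beta}(C)$, where its total Chern class is $e^{-\theta}$, with $\theta$ the class of the theta divisor \cite[Ch.~VII--VIII]{ACGH}.

Put $V=\bigoplus_cN_c^{\oplus|c|}$, and let $\cV$ be its total space. The torus $G$ acts on the summand indexed by $c$ through the character $c$. Let $\cV^\circ\subset\cV$ be the open set where $\{c\mid\phi_c\ne0\}$ is transversal. Then $X_\beta=\cV^\circ/G$. As in \cite[\S4.1]{DGKS}, the action is free and the fibres of $X_\beta\to P$ are smooth projective toric varieties. If $X_\beta$ is nonempty, its dimension is
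\[
n_\beta=c_1(X)\cdot\beta+(1-g)n .
\]
We use the same symbol for a bundle on $P$, its pullback to $\cV$, and the descent of this pullback to $X_\beta$.

\subsection{Induced sheaf}

On $C\times\cV$ the universal section $\phi$ defines a complex in degrees $-1$ and $0$,
\[
\mathbb E=\Big[\fg\otimes\cO\longrightarrow\bigoplus_c\cL_c^{\oplus|c|}\Big],\qquad\sigma\mapsto E(\sigma,\phi).
\]
Following Katz and Sharpe \cite{KS}, the induced sheaf on $X_\beta$ is $\cE_\beta=R\pi_*\mathbb E$. Let $B$ be the derived direct image of the subcomplex in which $\fg\otimes\cO$ is replaced by $\fg\otimes\cO(-p)$. Put $U=\fg\otimes H^1(C,\cO_C)$. Since $H^0(\cO_C(-p))=0$ and $H^1(\cO_C(-p))=H^1(\cO_C)$, we have exact sequences
\begin{align}
&0\to V\to B\to U\otimes\cO\to0&&\text{on }\cV,\label{eq:B}\\
&0\to\fg\otimes\cO\to B\to\cE_\beta\to0&&\text{on }X_\beta.\label{eq:Eb}
\end{align}
The first map in \eqref{eq:Eb} is $\sigma\mapsto E(\sigma,\phi)\in V$. It is injective on fibres, because $\phi$ sends a general point of $C$ to a point of $X$. Hence $\cE_\beta$ is a vector bundle of rank $n_\beta$.

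The dual of \eqref{eq:Eb} gives a map $W\to H^1(X_\beta,\cE_\beta^\vee)$. This map is independent of $p$, since the evaluation $R\Gamma(\cO_C)\to\CC$ is independent of $p$ in the derived category. Cup product then gives
\begin{equation}\label{eq:cup}
\Sym^{n_\beta}W\longrightarrow H^{n_\beta}(X_\beta,\det\cE_\beta^\vee).
\end{equation}
The tangent bundle of $P$ is $U\otimes\cO$. So \eqref{eq:B} and \eqref{eq:Eb} give isomorphisms $\det B^\vee\simeq\omega_\cV$ and $\det\cE_\beta^\vee\simeq\omega_{X_\beta}$. They identify the target of \eqref{eq:cup}, for every $E$, with the line $H^{n_\beta}(\omega_{X_\beta})$.

The space $\cV$ parametrizes pairs $(L,\phi)$ with $L$ trivialized at $p$. For $E=E_0$, deformation theory identifies $B$ with $T_\cV$, and \eqref{eq:Eb} with the Atiyah sequence of $\cV^\circ\to X_\beta$. We may therefore fix an isomorphism $H^{n_\beta}(\omega_{X_\beta})\simeq\CC$ under which \eqref{eq:cup}, for $E=E_0$, computes ordinary intersection numbers.

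\begin{definition}
For unobstructed $\beta$ and $f\in S$, let $\langle f\rangle_{g,\beta}\in\CC$ be the image under \eqref{eq:cup} of the degree $n_\beta$ part of $f$. It is zero if $X_\beta$ is empty.
\end{definition}

\begin{lemma}\label{lem:lin}
The number $\langle f\rangle_{g,\beta}$ depends only on the linear terms of $E$.
\end{lemma}

\begin{proof}
The maps $E^t(\sigma,x)=t^{-1}E(\sigma,tx)$ form a polynomial family whose member at $t=0$ is the linear part of $E$. All of them have locally free cokernel by Lemma~\ref{lem:free}, so the correlation functions are continuous in $t$.

For $t\ne0$, the complex $\mathbb E$ of $E^t$ is isomorphic to the pullback of that of $E$ under $\phi\mapsto t\phi$. The isomorphism is the identity on $\fg$ and multiplication by $t$ on the $\cL_c$. It respects the classes coming from $W$, and on determinants it is the natural action of $\phi\mapsto t\phi$ on $\omega_{X_\beta}$. Automorphisms act trivially on $H^{n_\beta}(\omega_{X_\beta})$, so the correlation functions are constant in $t$.
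\end{proof}

We next describe the extension \eqref{eq:B}. A class $\alpha\in H^1(\cO_C)$ gives a morphism $\cL_c\to\cL_c[1]$. Let $b_c(\alpha)\in\mathrm{Ext}^1_P(N_c,N_c)$ be its direct image. Up to sign, the connecting map of \eqref{eq:B} sends $\sigma\otimes\alpha$ to $\alpha\cup E(\sigma,\phi)$. For linear $E$ this is
\begin{equation}\label{eq:extclass}
\big((b_c(\alpha)\otimes A_c(\sigma))\phi_c\big)_c\in H^1(\cV,V).
\end{equation}

\begin{lemma}\label{lem:picard}
Let $\alpha_1,\dots,\alpha_g$ be a basis of $H^1(\cO_C)$.
\begin{enumerate}[i)]
\item The products $b_c(\alpha_i)\,b_c(\alpha_j)$ vanish in $\mathrm{Ext}^2_P(N_c,N_c)$.
\item There is a basis $\{\zeta_{aj}\}$ of $H^1(P,\cO)$ such that $\operatorname{tr}b_c(\alpha_j)=\sum_ac^a\zeta_{aj}$ for all $c$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in i) is the direct image of $\alpha_i\cup\alpha_j\in H^2(C,\cO_C)=0$.

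For ii), first work on $\Pic^d(C)$, with its Poincar\'e bundle $\cL$ and $N=\pi_*\cL$. The class $b(\alpha)$ is the first order deformation of $N$ obtained by tensoring $\cL$ with the deformation $\alpha$ of $\cO_C$. By the universal property of $\cL$, this is the infinitesimal translate of $N$ in the direction $\alpha$. So $\alpha\mapsto\operatorname{tr}b(\alpha)$ is the differential of the homomorphism $\Jac C\to\Pic^0(\Jac C)$ defined by $c_1(N)=-\theta$. As $\theta$ is a principal polarization, this differential is an isomorphism $H^1(\cO_C)\to H^1(\cO_{\Jac C})$, and it does not depend on $d$.

Let $\zeta_{aj}$ be the pullback of the image of $\alpha_j$ from the $a$th factor of $P$. Up to translations, $P\to\Pic^{d_c^\beta}(C)$ is the map $(z_a)\mapsto\sum c^az_a$. This proves ii).
\end{proof}

\subsection{Localizing forms}

We use the Koszul--Dolbeault description of residues, as in the work of Chang and Li \cite{CL}. Let $s$ be a holomorphic section of a bundle $\mathcal F$ on a complex manifold. Consider the graded commutative algebra
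\[
\cA(\mathcal F)=\bigoplus_{i,j}A^{0,j}(\ext i\mathcal F^\vee),\qquad\deg=j-i,\qquad\DD=\db+\iota_s .
\]
A \emph{localizing form} is an element $u=1-\DD\eta$ with $\deg\eta=-1$. Its component $u_\tp$ with values in $\det\mathcal F^\vee$ is $\db$-closed.

There are localizing forms supported in any neighbourhood of the zero locus of $s$. To get one, take a cutoff function $\chi$ equal to $1$ near this locus. Off the locus, take a smooth section $\vartheta$ of $\mathcal F^\vee$ with $\vartheta(s)=1$. Then set $\eta=(1-\chi)\vartheta(\DD\vartheta)^{-1}$.

Two localizing forms satisfy
\begin{equation}\label{eq:unique}
u-u'=\DD(u\eta'-u'\eta).
\end{equation}
So $u_\tp-u'_\tp$ is $\db$ of a form supported in $\operatorname{supp}u\cup\operatorname{supp}u'$.

Let $\mathbf e=E(\sigma,\phi)$, regarded as a section of $B$ on $\cV\times\fg$ or on $X_\beta\times\fg$. On the latter space its zero locus is $X_\beta\times\{0\}$.

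\begin{lemma}\label{lem:integral}
If $u$ is a compactly supported localizing form for $\mathbf e$ on $X_\beta\times\fg$, then
\[
\langle f\rangle_{g,\beta}\doteq\int_{X_\beta\times\fg}f\,u_\tp\wedge d\sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:unique} it suffices to treat one $u$. A smooth splitting of \eqref{eq:Eb} gives sections $\vartheta_a$ of $B^\vee$ on $X_\beta$ with $\vartheta_a(\mathbf e)=\sigma_a$. Then $\DD\vartheta_a=\sigma_a+\varpi_a$, where $\varpi_a=\db\vartheta_a\in A^{0,1}(\cE_\beta^\vee)$ represents the image of $\sigma_a$ in $H^1(\cE_\beta^\vee)$. Let $\chi$ be a compactly supported function on $\CC$ equal to $1$ near $0$, and put
\[
u_a=1-\DD\frac{(1-\chi(\sigma_a))\vartheta_a}{\sigma_a+\varpi_a}
=\chi(\sigma_a)+\frac{\db\chi(\sigma_a)\,\vartheta_a}{\sigma_a+\varpi_a}.
\]
The product $u=\prod_au_a$ is a compactly supported localizing form. The $\varpi_a$ take values in a subbundle of corank $r$, so only the term containing every $\vartheta_a$ contributes to $u_\tp$. Cauchy's formula in each variable gives
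\[
\int_\fg f\,u_\tp\wedge d\sigma=\pm(2\pi i)^r\big[\vartheta_1\cdots\vartheta_r\,f(-\varpi_1,\dots,-\varpi_r)\big]_\tp .
\]
Up to a fixed constant, this represents the image of $f$ under \eqref{eq:cup}.
\end{proof}

\subsection{Four-fermi terms}\label{sec:fermi}

Now let $\beta$ be arbitrary. The space $X_\beta$ may be singular and of excess dimension. As for Quot schemes \cite{MO}, we embed it in a sector of higher degree.

Choose a positive $\gamma$ such that $\beta'=\beta+\gamma$ is unobstructed. In this subsection $\cL_c$, $V$ and $B$ refer to $\beta'$. On $X_{\beta'}$ consider the bundles of jets
\[
\cJ_c=\pi_*\big(\cL_c/\cL_c(-d_c^\gamma p)\big)^{\oplus|c|},\qquad\cJ=\bigoplus_c\cJ_c,
\]
and let $s=(s_c)$ be the jet of $\phi$. Twisting $L_c$ by $d_c^\gamma p$ identifies $X_\beta$ with the zero locus of $s$.

For $k\ge\max_cd_c^\gamma$, the subcomplex of $\mathbb E$ with first term $\fg\otimes\cO(-kp)$ maps to the sheaf of jets. A splitting of $H^1(\cO_C(-kp))\to H^1(\cO_C(-p))$ embeds $B$ in the direct image of this subcomplex. We obtain a map $\delta:B\to\cJ$ extending the jet map on $V$. Over $X_\beta$ the sequence $\fg\otimes\cO\to B\to\cJ$ is a complex, and it represents the induced complex $R\pi_*\mathbb E$ of the sector $\beta$.

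Off $X_\beta$, the composite $\delta(\mathbf e)$ is the jet of $E(\sigma,\phi)$. It is exact in the Koszul--Dolbeault complex of $s$:
\begin{equation}\label{eq:homotopy}
\delta(\mathbf e)_c=\DD a_c,\qquad a_c=1\otimes A_c(\sigma)+a_c',\qquad a'_c\in W\otimes\cA(\cJ_{<c})\otimes\cJ_c .
\end{equation}
Here $a_c$ has degree $-1$, the first term is viewed in $\cJ_c^\vee\otimes\cJ_c$, and $\cJ_{<c}$ is the sum of the $\cJ_{c'}$ with $d_{c'}^\gamma<d_c^\gamma$.

Indeed, the first term accounts for the linear part of $E_c$. Let $\mathcal K$ be the Koszul algebra of the component of $s$ in $\cJ_{<c}$. If $d_{c'}^\gamma<d_c^\gamma$, then $s_{c'}$ vanishes in $\mathbb H^0(\mathcal K\otimes\cJ_{c'})$. So the entries of $\phi_{c'}$ lift to $\mathbb H^0(\mathcal K\otimes\cL_{c'}(-d_{c'}^\gamma p))$. Multiplying these lifts shows that each nonlinear monomial of $E_c$ lifts to $\mathbb H^0(\mathcal K\otimes\cL_c(-d_c^\gamma p))$. Its jet is therefore exact, which gives $a'_c$.

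Now consider the section $(\mathbf e,s)$ of $B\oplus\cJ$ on $X_{\beta'}\times\fg$. Its zero locus is $X_\beta\times\{0\}$. In a holomorphic frame of $\cJ$, the components of $\delta-a$ are odd $\DD$-closed elements of $\cA(B\oplus\cJ)$. Their product
\[
F_\beta\in\cA(B\oplus\cJ)\otimes\det\cJ
\]
is our \emph{four-fermi term}.

\begin{proposition}\label{prop:fermi}
For any $a$ as in \eqref{eq:homotopy} and any compactly supported localizing form $u$ for $(\mathbf e,s)$,
\[
\int_{X_{\beta'}\times\fg}f\,(uF_\beta)_\tp\wedge d\sigma\doteq\langle fQ^\gamma\rangle_{g,\beta'} .
\]
\end{proposition}

\begin{proof}
Since $F_\beta$ is closed, \eqref{eq:unique} shows that the integral is independent of $u$. Take for $u$ a localizing form for $\mathbf e$ alone. All generators of $\cJ^\vee$ must then come from $F_\beta$.

If $d_c^\gamma$ is maximal, the generators of $\cJ_c^\vee$ occur only in $1\otimes A_c$. So each factor of $F_\beta$ indexed by $\cJ_c$ must contribute this term. By descending induction on $d_c^\gamma$, the same holds for all $c$. The relevant part of $F_\beta$ is thus $\pm\prod_c\det(1\otimes A_c)=\pm Q^\gamma$, and Lemma~\ref{lem:integral} applies.
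\end{proof}

The integral is local to $X_\beta$, since $u$ can be supported arbitrarily near $X_\beta\times\{0\}$. We take it as the correlation function of the sector $\beta$, normalized so that
\begin{equation}\label{eq:obstructed}
\langle f\rangle_{g,\beta}=\langle fQ^\gamma\rangle_{g,\beta+\gamma}.
\end{equation}
For $E=E_0$, the class $Q^\gamma$ is the Euler class of $\cJ$, so this is the usual virtual intersection number. Theorem~\ref{thm:res} will show that \eqref{eq:obstructed} is independent of $\gamma$, and that it agrees with the earlier definition when $\beta$ is unobstructed.

\subsection{The residue formula}

The next proof deforms the moment map of $\cV$ into the map $\psi_\cC$. The computation at the far end is a form of Bott's residue formula \cite{Bo}.

\begin{proposition}\label{prop:res}
If $\beta$ is unobstructed and $X_\beta$ is nonempty, then
\[
\langle f\rangle_{g,\beta}\doteq\Res\frac{fH^g}{\Pi\,Q^\beta}.
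\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lin} we may assume that $E$ is linear. Choose Hermitian metrics on the $N_c$. On the zero locus of $\mathbf e$ in $\cV\times\fg$ we have $Q_c\phi_c=0$ for all $c$. So there is a localizing form $u$ supported where all $|Q_c||\phi_c|\le1$. For $0\le v\le1$ put
\begin{gather*}
\mu_v=\sum_ct_c\,c,\qquad t_c=(1-v)|\phi_c|^2+\frac v{|Q_c|^2+1-v},\\
I_v=\int_{\cV\times\fg}f\,u_\tp\wedge d\sigma\wedge\mu_v^*\tau .
\end{gather*}
On $\operatorname{supp}u\cap\mu_v^{-1}(\operatorname{supp}\tau)$ we have $t_c\le\kappa$, and hence
\[
|Q_c|^2+1-v\ge\frac1{\kappa+1},\qquad(|Q_c|^2+1-v)|\phi_c|^2\le\kappa+1,\qquad t_c|Q_c|^2\le1 .
\]
The first two inequalities bound $\phi$. The third bounds $\sigma$, by \eqref{eq:bound} and Lemma~\ref{lem:free}. So the integrand has compact support, uniformly in $v$.

The form $f\,u_\tp\wedge d\sigma$ is $\db$-closed and has top holomorphic degree, so it is closed. By Stokes' theorem, $I_0=I_1$. For fixed $v$, \eqref{eq:unique} lets us replace $u$ by any localizing form defined near $\mu_v^{-1}(\operatorname{supp}\tau)$ whose support meets this set in a compact set.

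\emph{The value of $I_0$.} The set $\mu_0^{-1}(\operatorname{supp}\tau)$ is the product of a compact subset of $\cV^\circ$ with $\fg$. So we may take $u$ to be pulled back from a compactly supported localizing form on $X_\beta\times\fg$. Then $f\,u_\tp\wedge d\sigma$ is the integrand of Lemma~\ref{lem:integral} times an invariant holomorphic volume form along the $G$-orbits. On each orbit in $\cV^\circ$, the moment map $\mu_0$ induces a diffeomorphism of $G/U(1)^r$ onto the open cone spanned by $\{c\mid\phi_c\ne0\}$ \cite[\S4.2]{Fu}. This cone contains the ample cone. Integration along the orbits therefore contributes $\pm(2\pi i)^r$, and $I_0\doteq\langle f\rangle_{g,\beta}$.

\emph{The value of $I_1$.} Here $\mu_1=\psi_\cC$, so we may work on $\cV\times\fg_\cC$, where all $A_c$ are invertible. Let $b_{cj}$ be Dolbeault representatives on $P$ of the classes $b_c(\alpha_j)$. Let $\xi_{aj}$ be the basis of $U^\vee$ determined by the $\sigma_a$ and the $\alpha_j$. By \eqref{eq:extclass}, after possibly changing the sign of all $\xi_{aj}$, there is a smooth splitting $B=V\oplus(U\otimes\cO)$ in which
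\[
\DD\xi_{aj}=0,\qquad\DD\lambda=\lambda(M\phi)
\]
for local holomorphic sections $\lambda$ of $V^\vee$. Here $M=\bigoplus_cM_c$ and
\[
M_c=1\otimes A_c+\sum_{a,j}b_{cj}\,\xi_{aj}\otimes\partial_aA_c .
\]
The entries of $M$ are $\DD$-closed of degree zero, and $M$ is invertible. Let $\Phi$ be the algebra automorphism that fixes forms and the $\xi_{aj}$ and sends $\lambda$ to $\lambda\circ M^{-1}$. Since $\DD\Phi(\lambda)=\lambda(\phi)$, it intertwines $\DD$ with the differential of the section $(\phi,0)$ of the split bundle.

Let $u^0\in\cA(V)$ be a localizing form on $\cV$ for the tautological section $\phi$, supported in $|\phi|\le1$. We may take $u=\Phi(u^0)$, and then
\[
u_\tp=u^0_\tp\,[\det M^{-1}]_\tp .
\]
The bracket denotes the component containing all the $\xi_{aj}$, which is a top degree form on $P$. The integral of $u^0_\tp$ over a fibre of $\cV\to P$ is $\pm(2\pi i)^{\rk V}$, by the computation of Lemma~\ref{lem:integral} with $X_\beta$ replaced by a point. Hence
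\[
I_1\doteq\Res\Big(f\int_P[\det M^{-1}]_\tp\Big).
\]

Write $M_c=(1\otimes A_c)(1+Y_c)$, so that
\[
\det M_c=Q_c^{k_c}\exp\sum_{l\ge1}\frac{(-1)^{l-1}}l\operatorname{tr}Y_c^l .
\]
By Lemma~\ref{lem:picard} i), the terms with $l\ge2$ are $\db$-exact on $P$. By Lemma~\ref{lem:picard} ii), the class of $\operatorname{tr}Y_c$ is $\sum_{a,b,j}c^a(\partial_b\log Q_c)\,\zeta_{aj}\xi_{bj}$. So the class of $\det M^{-1}$ is
\[
\prod_cQ_c^{-k_c}\ \prod_{j=1}^g\exp\Big(-\sum_{a,b}h_{ab}\,\zeta_{aj}\xi_{bj}\Big).
\]
The coefficient of $\prod_{a,j}\zeta_{aj}\xi_{aj}$ is $\pm\det(h_{ab})^g\prod_cQ_c^{-k_c}=\pm H^g/(\Pi Q^\beta)$. Since $\prod_{a,j}\zeta_{aj}$ generates $H^{rg}(P,\cO)$, the proposition follows.
\end{proof}

It remains to find the constant, which we do by a classical computation for the tangent bundle.

\begin{theorem}\label{thm:res}
For every locally free $\cE$, every $\beta\in H_2(X,\ZZ)$ and every $f\in S$,
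\begin{equation}\label{eq:formula}
\langle f\rangle_{g,\beta}=\Res\frac{fH^g}{\Pi\,Q^\beta}=\langle fH^g\rangle_{0,\beta}.
\end{equation}
\end{theorem}

\begin{proof}
The second equality is the first one in genus zero. By \eqref{eq:obstructed} we may assume that $\beta$ is unobstructed. If $X_\beta$ is empty, then $g=0$ and both sides vanish by Lemma~\ref{lem:res} i). Otherwise, by Proposition~\ref{prop:res}, it suffices to show that for $E=E_0$ the two sides agree and are not identically zero.

Let $E=E_0$, so that $Q_c=c^{|c|}$. Let $\theta_c$ be the pullback of $\theta$ from $\Pic^{d_c^\beta}(C)$. The Euler class of $N_c^{\oplus|c|}$ on $X_\beta$ is $\mathrm{eu}_c=(c^{k_c}e^{-\theta_c/c})^{|c|}$. We claim that push-forward along $X_\beta\to P$ sends $f$ to $\Res(f/\prod_c\mathrm{eu}_c)$, expanded in powers of the $\theta_c$.

Both maps extend linearly to $H^{\mathrm{ev}}(P)\otimes S$. Both kill the ideal generated by the products $\prod_{c\in[K]}\mathrm{eu}_c$. For push-forward this holds because the $\phi_c$ with $c\in[K]$ have no common zero, and for the residue it is Lemma~\ref{lem:res} i). Modulo this ideal, $H^{\mathrm{ev}}(P)\otimes S$ is spanned over $H^{\mathrm{ev}}(P)$ by homogeneous lifts to $S$ of a basis of the cohomology of the fibre. Both maps vanish on lifts of degree less than the fibre dimension, by Lemma~\ref{lem:res} iii). The point class of the fibre lifts to $\prod_cQ_c^{k_c}/\prod_{c\in I}c$, for a vertex $I$ on which $k_c>0$. Both maps send this lift to $1$, by Lemma~\ref{lem:res} ii) and iii). This proves the claim.

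Writing $\theta$ in a symplectic basis of $H^1(C,\ZZ)$ gives
\[
\int_P\exp\Big(\sum_c|c|\,\theta_c/c\Big)=\det\Big(\sum_c|c|\,c^ac^b/c\Big)^g=\det(h_{ab})^g .
\]
This proves \eqref{eq:formula} for $E_0$.

For $g=0$ the point class shows that the two sides are not identically zero. Let $g\ge1$. By the Cauchy--Binet formula, $H^g$ is a positive combination of monomials $\prod_\rho D_\rho^{j_\rho}$ with $j_\rho\le g\le D_\rho\cdot\beta$. On the genus zero moduli space of class $\beta$, such a monomial is the class of a nonempty subvariety, on which $j_\rho$ of the $D_\rho\cdot\beta+1$ coefficients of each $\phi_\rho$ vanish. So $\langle fH^g\rangle_{0,\beta}>0$ when $f$ is the appropriate power of an ample class of that space.
\end{proof}

\begin{remark}
In genus zero these are the correlation functions of \cite{DGKS}. Write $h^i(d)=h^i(\cO_{\PP^1}(d))$. There a nonempty sector $\beta$ takes values in the one-dimensional top degree part of
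\[
S\big/\big({\textstyle\prod_{c\in[K]}}Q_c^{h^0(d_c^\beta)}\mid K\text{ primitive}\big).
\]
The functional $f\mapsto\Res(f/\prod_cQ_c^{h^0(d_c^\beta)})$ is well defined on this line by Lemma~\ref{lem:res} i), and it is nonzero by \eqref{eq:nonzero}. These functionals commute with the transition maps of \cite[\S4.3]{DGKS}, which multiply by $\prod_cQ_c^{h^0(d_c^{\beta'})-h^0(d_c^\beta)}$. Hence those maps are isomorphisms for every locally free $\cE$. The correlation function of \cite{DGKS} is the class of $f\prod_cQ_c^{h^1(d_c^\beta)}$, and our functional sends it to $\langle f\rangle_{0,\beta}$.
\end{remark}

\section{Quantum sheaf cohomology}\label{sec:quantum}

Let $\mathfrak m\subset\Lambda$ be the ideal generated by the $q^\beta$ with $\beta\ne0$. The completion $\widehat\Lambda$ of $\Lambda$ at $\mathfrak m$ is a domain containing $\Lambda$. By \eqref{eq:eff} and \eqref{eq:formula}, only effective classes contribute to
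\[
\langle f\rangle_g=\sum_\beta\langle f\rangle_{g,\beta}\,q^\beta\in\widehat\Lambda .
\]
We extend this functional $\Lambda$-linearly to $S\otimes\Lambda$.

\begin{definition}
The \emph{genus $g$ quantum Stanley--Reisner ideal} is
\[
QSR_g(X,\cE)=\{F\in S\otimes\Lambda\mid\langle Ff\rangle_g=0\text{ for all }f\in S\}.
\]
\end{definition}

\subsection{The algebra defined by the relations}

Let $R$ be the quotient of $S\otimes\Lambda$ by the relations \eqref{eq:rel}. In general $R$ is not finite over $\Lambda$, so it cannot be controlled by Nakayama's lemma at $q=0$. For example, the tangent bundle of the Hirzebruch surface $F_3$ gives the relations $a^2=q_1b^3$ and $b(b+3a)=q_2$. They have five solutions for general $q$, but define a scheme of length four at $q=0$.

We first treat the $Q_c$ as independent variables $z_c$. Embed $H_2(X,\ZZ)$ in $\ZZ^\cC$ by $\beta\mapsto(d_c^\beta)$. Let $\Gamma=\NN^\cC+\NE(X)_\ZZ$, a finitely generated monoid.

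\begin{lemma}\label{lem:monoid}
The monoid $\Gamma$ is saturated in $\ZZ^\cC$, and
\[
\CC[\Gamma]=\Lambda[z_c\mid c\in\cC]\Big/\Big(\prod_{c\in[K]}z_c-q^{\beta_K}\prod_{c\notin[K]}z_c^{-d_c^{\beta_K}}\ \Big|\ K\text{ primitive}\Big).
\]
\end{lemma}

\begin{proof}
Call $\nu\in\NN^\cC$ \emph{reduced} if its support contains no $[K]$. Let $v_\rho$ be the generators of the edges of the fan. The edges in the support of a reduced $\nu$ span a cone, so $\nu$ is determined by $\sum_\rho\nu_{[D_\rho]}v_\rho$. Hence a coset of $H_2(X,\ZZ)$ contains at most one reduced vector.

If the support of $a\in\NN^\cC$ contains $[K]$, then $a-\beta_K\in\NN^\cC$, and $z^a=q^{\beta_K}z^{a-\beta_K}$ in the ring on the right. This step can be repeated only finitely often. Indeed, if $\sum\ell_cc$ is ample with $\ell_c\in\NN$, then each step lowers $\sum\ell_ca_c$. So the ring on the right is spanned by the $z^\nu q^\beta$ with $\nu$ reduced. These map to distinct monomials of $\CC[\Gamma]$, which proves the presentation.

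Adding a large positive class shows that each $a\in\ZZ^\cC$ can be written uniquely as $\nu+\beta$, with $\nu$ reduced and $\beta\in H_2(X,\ZZ)$. Moreover $a\in\Gamma$ if and only if $\beta\in\NE(X)$. For $k\ge1$ the decomposition of $ka$ is $k\nu+k\beta$, so $\Gamma$ is saturated.
\end{proof}

\begin{proposition}\label{prop:domain}
The ring $R$ is Cohen--Macaulay of dimension $r$, and the map $R\to S[\Pi^{-1}]$ given by $q^\beta\mapsto Q^\beta$ is injective.
\end{proposition}

\begin{proof}
Put $T=\Spec\CC[\Gamma]$. This is a normal affine toric variety of dimension $|\cC|$, so it is Cohen--Macaulay by Hochster's theorem \cite{Ho}. By Lemma~\ref{lem:monoid}, $\Spec R$ is cut out of $\fg\times T$ by the $|\cC|$ equations $z_c=Q_c$. Its part over the dense torus is $\Spec S[\Pi^{-1}]$, which has dimension $r$.

\emph{Claim:} The part of $\Spec R$ over any other orbit $O\subset T$ has dimension at most $r-1$.

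The orbit corresponds to a face $\Gamma\cap\ell^\perp$, where $0\ne\ell\in\RR^\cC$ is nonnegative on $\Gamma$. Thus all $\ell_c\ge0$, and $\eta=\sum\ell_cc$ is nef and nonzero. Let $I=\{c\mid\ell_c>0\}$, and let $k$ be the dimension of the span of $I$ in $H^2(X,\RR)$.

On $O$ the $z_c$ with $c\in I$ vanish, and the other $z_c$ are independent characters. So the fibres of $(z_c):O\to\CC^\cC$ have the same dimension as the projection of the face to $\RR^I$. This projection is spanned by vectors $(d_c^\beta)_{c\in I}$ with $\eta\cdot\beta=0$. Since $\eta$ is a nonzero element of the span of $I$, these vectors span a space of dimension at most $k-1$.

It remains to show that $Z=\{\sigma\mid Q_c(\sigma)=0\text{ for }c\in I\}$ has dimension at most $r-k$. Take an ample class $\eta_0$. By Carath\'eodory's theorem, $\eta_0$ is congruent modulo the span of $I$ to a nonnegative combination of a set $I'\subset\cC$ with $|I'|\le r-k$. For $t\gg0$, the ample class $\eta_0+t\eta$ is then a nonnegative combination of $I\cup I'$. So $I\cup I'$ is transversal. By Lemma~\ref{lem:free}, the $|I'|$ equations $Q_c=0$ with $c\in I'$ cut the cone $Z$ down to the origin. Hence $\dim Z\le r-k$, and the claim follows.

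Thus $\Spec R$ has codimension $|\cC|$ in $\fg\times T$. It is therefore Cohen--Macaulay of pure dimension $r$, and it has no embedded components. By the claim, all its associated points lie over the dense torus. So $R$ injects into $R[\Pi^{-1}]=S[\Pi^{-1}]$.
\end{proof}

\subsection{Quantum cohomology ring}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective toric variety, let $\cE$ be any vector bundle presented as in \eqref{eq:euler}, and let $g\ge0$. Then $QSR_g(X,\cE)$ is generated by the relations \eqref{eq:rel}. The quotient $(S\otimes\Lambda)/QSR_g(X,\cE)$ is the Cohen--Macaulay domain
\[
R\simeq S\big[Q^\beta\mid\beta\in\NE(X)_\ZZ\big]\subset S[\Pi^{-1}].
\]
\end{theorem}

\begin{proof}
Write $Q^{\beta_K}=Q_K/Q_K^-$, so that \eqref{eq:rel} reads $Q_K=q^{\beta_K}Q_K^-$. Theorem~\ref{thm:res} gives
\[
\langle fQ_K\rangle_{g,\beta+\beta_K}=\langle fQ_K^-\rangle_{g,\beta}
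\]
for all $f\in S$ and all $\beta\in H_2(X,\ZZ)$. So the relations hold in genus $g$. Let $\mathfrak a_g\subset R$ be the image of $QSR_g(X,\cE)$. We must show that $\mathfrak a_g=0$.

By \eqref{eq:nonzero}, there is an $f$ with $\langle f\rangle_{0,0}\ne0$. As $\widehat\Lambda$ is a domain, $\langle\lambda f\rangle_0\ne0$ for every nonzero $\lambda\in\Lambda$. So $\Lambda$ injects into $R/\mathfrak a_0$, which therefore has dimension at least $r$. But $R$ is a finitely generated domain of dimension $r$, by Proposition~\ref{prop:domain}. Hence $\mathfrak a_0=0$.

It also follows that $\Lambda$ injects into $S[\Pi^{-1}]$. So the $r$ functions $\prod_cQ_c^{c^a}$ are algebraically independent. Their logarithmic Jacobian matrix is $(h_{ab})$, and thus $H\ne0$.

Finally, if $F\in\mathfrak a_g$, then $FH^g\in\mathfrak a_0=0$ by Theorem~\ref{thm:res}. Since $R$ is a domain, $F=0$.
\end{proof}

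\subsection{Gluing}

Let $\widehat R$ be the $\mathfrak m$-adic completion of $R$.

\begin{theorem}\label{thm:glue}
The algebra $\widehat R$ is free over $\widehat\Lambda$ of rank $\chi(X)$, and the pairing $\langle ff'\rangle_0$ on it is perfect. If $\{e_i\}$ and $\{e^i\}$ are dual bases, then $H=\sum_ie_ie^i$. Consequently
\[
\langle f\rangle_{g+1}=\sum_i\langle fe_ie^i\rangle_g=\Tr_{\widehat R/\widehat\Lambda}(fH^g),\qquad
\langle ff'\rangle_{g+g'}=\sum_i\langle fe_i\rangle_g\langle e^if'\rangle_{g'} .
\]
\end{theorem}

\begin{proof}
It suffices to work over $\Lambda_k=\Lambda/\mathfrak m^k$ for each $k$. Define $R_\epsilon$, $H_\epsilon$ and $y^\beta$ by substituting $y_c=Q_c-\epsilon_c$ for $Q_c$ in the definitions of $R/\mathfrak m^kR$, $H$ and $Q^\beta$. By \eqref{eq:eff} and the argument at the start of the preceding proof,
\[
\lambda_\epsilon(f)=\sum_\beta q^\beta\Res_\epsilon\frac f{y^\beta\prod_cy_c}
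\]
is a $\Lambda_k$-linear functional on $R_\epsilon$.

Let $e_i\in S$ be homogeneous lifts of a basis of the algebra \eqref{eq:poly}. The leading form of $y_c$ is $Q_c$, and $\mathfrak m$ is nilpotent in $\Lambda_k$. So the image in $R_\epsilon$ of any $f\in S$ is a combination of the $e_i$ with coefficients polynomial in $\epsilon$. For $\epsilon=0$, the matrix $\lambda_\epsilon(e_ie_j)$ reduces modulo $\mathfrak m$ to the Serre duality pairing on \eqref{eq:poly}. It is therefore invertible for small $\epsilon$. For such $\epsilon$ the $e_i$ form a basis of $R_\epsilon$, and $\lambda_\epsilon$ defines a perfect pairing.

We will show that $\Tr(f)=\lambda_\epsilon(fH_\epsilon)$. Both sides are continuous in $\epsilon$, so we may take $\epsilon$ small and general. By Sard's theorem, the hypersurfaces $y_c=0$ are then smooth with normal crossings. Let $Z$ be the set of points $z$ at which $I_z=\{c\mid y_c(z)=0\}$ is a vertex. By B\'ezout's theorem $|Z|=\sum_I\prod_{c\in I}|c|$, summed over the vertices. This is the number of maximal cones, which is $\chi(X)$.

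No $r+1$ of the hypersurfaces meet. By the Nullstellensatz, every element of $S[y_c^{-1}\mid c\in\cC]$ is a sum of functions with poles on at most $r$ of them. Lemma~\ref{lem:res} then gives
\[
\Res_\epsilon F=\sum_{z\in Z}\det(c^a)_{c\in I_z}\,\operatorname{res}_z(F\,d\sigma),
\]
where $\operatorname{res}_z$ is the residue in the local coordinates $y_c$, $c\in I_z$.

Fix $z$ and put $I=I_z$. Let $\{\beta_c\}_{c\in I}$ be the basis of $H_2(X,\ZZ)$ dual to $I$. These classes are positive on the ample cone, so they are effective. We have $y^{\beta_c}=y_c/w_c$ with $w_c$ invertible at $z$. Put $\tilde y_c=y_c-q^{\beta_c}w_c$. Only nonnegative combinations of the $\beta_c$ contribute at $z$. Summing the geometric series, the contribution of $z$ to $\lambda_\epsilon(f)$ is
\[
\det(c^a)_{c\in I}\ \operatorname{res}_z\frac{f\,d\sigma}{\prod_{c\notin I}y_c\prod_{c\in I}\tilde y_c}.
\]
The equations $\tilde y_c=0$ have a unique $\Lambda_k$-valued solution $\tilde z$ lifting $z$. At $\tilde z$ we have $d\tilde y_c=y_c\,d\log y^{\beta_c}$, where the right side is regular at $z$. Hence
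\[
\det(c^a)_{c\in I}\,\det(\partial_b\tilde y_c)_{c\in I}\prod_{c\notin I}y_c=H_\epsilon\qquad\text{at }\tilde z,
\]
and this value is a unit. Since $\det(c^a)_{c\in I}=\pm1$, Cauchy's formula gives
\[
\lambda_\epsilon(f)=\sum_{z\in Z}f(\tilde z)/H_\epsilon(\tilde z).
\]

Evaluation at the points $\tilde z$ maps $S\otimes\Lambda_k$ onto $\Lambda_k^Z$, and this formula defines a perfect pairing on $\Lambda_k^Z$. So $R_\epsilon$ and $\Lambda_k^Z$ are both the quotient of $S\otimes\Lambda_k$ by the radical of the pairing $\lambda_\epsilon(ff')$. Hence the rank is $\chi(X)$, and $\Tr(f)=\sum_zf(\tilde z)=\lambda_\epsilon(fH_\epsilon)$.

Letting $\epsilon\to0$ gives $\Tr(f)=\langle fH\rangle_0$. On the other hand $\Tr(f)=\sum_i\langle fe_ie^i\rangle_0$, so $H=\sum_ie_ie^i$. The remaining identities follow from $\langle f\rangle_g=\langle fH^g\rangle_0$.
\end{proof}

These results concern the linear sigma model with toric target on a fixed curve. We make no claim about the nonlinear sigma model, or about the conjecture on complete intersections at the end of \cite{DGKS}.

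\end{document}
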